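\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}{Fact}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\labelenumi}{\arabic{enumi})}

\newcommand{\cstar}{\ensuremath{\text{C}^{*}}\nobreakdash-\hspace{0pt}}
\newcommand{\sstar}{\ensuremath{{}^{*}}\nobreakdash-\hspace{0pt}}
\newcommand{\np}{n\nobreakdash-\hspace{0pt}primitive}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\lat}{\operatorname{Lat}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Nest Representations]{Nest Representations of Non-Regular Limit Algebras}
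\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nest representation, meet irreducible ideal, non-regular embedding, limit algebra.}
\subjclass[2020]{47L40, 47L55, 46H10}

\begin{abstract}
Kernels of nest representations of strongly maximal TAF algebras are known to be meet irreducible. We prove the same for every direct limit of direct sums of finite dimensional nest algebras along arbitrary contractive homomorphisms and, more generally, for every operator algebra which is locally approximated by block triangular subalgebras of \cstar algebras. No masa is assumed, and the representation may act on any Banach space. In this generality the converse is false. The theorem does not extend to all triangular algebras $A$ with $A+A^*$ dense in an AF algebra.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

The primitive ideals of a separable \cstar algebra can be recognized from the ideal lattice alone: they are the proper ideals which are meet irreducible. (An ideal $\JJ$ is \textit{meet irreducible} if it is not the intersection of two strictly larger ideals.) A non-self-adjoint algebra often has too few irreducible representations for such a statement to hold. Lamoureux \cite{L93} therefore proposed to use \textit{nest representations}, those whose closed invariant subspaces are totally ordered, and called their kernels \textit{\np\ ideals}. In \cite{L97} he showed that these are exactly the meet irreducible ideals in several classes of algebras, among them separable \cstar algebras and direct sums of upper triangular matrix algebras.

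For strongly maximal triangular AF (TAF) algebras the same equivalence was reached in three steps.
\begin{enumerate}
\item Donsig, Hopenwasser, Hudson, Lamoureux and Solel proved that every meet irreducible ideal is \np\ \cite[Theorem 2.4]{DHHLS}.
\item Hopenwasser, Peters and Power \cite{HPP} proved that the kernel of a nest representation $\pi$ is meet irreducible if the spectrum of the algebra is totally ordered, or if the image of the diagonal generates a von Neumann algebra with an atom.
\item Davidson, Katsoulis and Peters \cite{DKP} removed both of these conditions.
\end{enumerate}

A strongly maximal TAF algebra is a direct limit of direct sums of upper triangular matrix algebras $T_n$, but the embeddings are of a special kind. They are \textit{star extendible} (restrictions of \sstar homomorphisms of the enveloping \cstar algebras) and \textit{regular} (they carry matrix units to sums of matrix units). Regularity supplies a canonical masa and a groupoid of coordinates. It also makes ideals \textit{inductive}: each ideal is the closed union of its intersections with the finite dimensional stages. The work just described rests on these tools. Limits along embeddings which are not regular, or not star extendible, have also been studied (see \cite{HL,HP,P92}). There the tools are not available; for instance, a non-zero ideal may meet no finite stage at all.

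The purpose of this paper is to show that the theorem of \cite{HPP,DKP} does not depend on the embeddings. Theorem~\ref{t:main} states that the kernel of a nest representation is meet irreducible for every \textit{locally block triangular} algebra. This class, defined below, contains every direct limit of direct sums of finite dimensional nest algebras along arbitrary contractive homomorphisms. It also allows the matrix entries to come from arbitrary \cstar algebras, and it is closed under quotients. The representation may act on any Banach space, and it is enough that no two non-zero invariant subspaces have zero intersection.

Section~\ref{s:block} contains the estimate which replaces inductivity. It compares the ideals generated by two finite sets in a block triangular algebra, with constants independent of the algebra. In section~\ref{s:local} we deduce the main theorem. We also show that the ideal lattice is distributive and is determined by the hull-kernel topology on the meet irreducible ideals, as it is for strongly maximal TAF algebras \cite{DHHLS}.

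The last two sections rule out the two most natural further extensions. In section~\ref{s:converse} we construct a star extendible limit with a meet irreducible ideal which is not \np. So regularity cannot be dropped from the theorem of \cite{DHHLS}. In section~\ref{s:dirichlet} we show that kernels of nest representations need not be meet irreducible if one assumes only that $A+A^*$ is dense in an AF algebra in which $A\cap A^*$ is a masa. Both examples bear on Question~1.1 of \cite{DKP}, which asks whether the two kinds of ideals can differ. Section~\ref{s:dirichlet} does not use the earlier sections.

\subsection{Notation}\label{ss:not}
An \textit{operator algebra} is a closed subalgebra of a \cstar algebra, with the inherited matrix norms. It need not be unital or separable. Ideals are closed and two-sided. A \textit{representation} of $A$ is a bounded homomorphism $\pi\colon A\to\BB(X)$, where $X$ is a Banach space, and $\lat\pi(A)$ is its lattice of closed invariant subspaces. If $\II$ is an ideal, the closed linear span $[\pi(\II)X]$ belongs to $\lat\pi(A)$. We reserve the word \textit{\np} for kernels of nest representations on Hilbert space.

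Let $B$ be a \cstar algebra and let $e_1,\dots,e_n$ be projections in its multiplier algebra with sum $1$. We call
\[
T=\{b\in B\mid e_ibe_j=0\text{ whenever }i>j\}
\]
a \textit{block triangular algebra}. Examples are \cstar algebras, upper triangular matrices over a \cstar algebra, and finite direct sums of finite dimensional nest algebras.

An operator algebra $A$ is \textit{locally block triangular} if, for each finite subset $F$ of its unit ball and each $\varepsilon>0$, there are a block triangular algebra $T$ and a completely contractive homomorphism $\phi\colon T\to A$ such that every element of $F$ is within $\varepsilon$ of the image of the unit ball of $T$.

This property passes to quotients, because elements of norm less than $1$ lift to elements of norm less than $1$. It passes to direct limits along completely contractive homomorphisms, because an element of norm less than $1$ which comes from some stage is the image of a contraction at a later stage. Contractive representations of finite dimensional nest algebras on Hilbert space are completely contractive \cite{PPW}, and the same follows for finite direct sums. So for these building blocks any contractive connecting homomorphisms may be used.

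For an example unlike a TAF algebra, let $\chi_1,\dots,\chi_{2^n}$ be the normalized characteristic functions of the dyadic intervals of length $2^{-n}$ in $L^2[0,1]$. Represent $T_{2^n}$ by sending $e_{ii}$ to the projection onto the functions supported in the $i$th interval and $e_{ij}$, for $i<j$, to the rank one operator $\langle\,\cdot\,,\chi_j\rangle\chi_i$. These representations are completely isometric and their images increase. The closed union is the algebra generated by the dyadic projections and the Hilbert--Schmidt operators with upper triangular kernel.

\section{Block Triangular Algebras}\label{s:block}

In this section $T\subseteq B$ is a block triangular algebra determined by $e_1,\dots,e_n$. For a finite, non-empty set $F\subseteq T$, let $C(F)$ be the set of finite sums $\sum_k a_kx_kb_k$ in which $x_k\in F$ and the elements $a_k,b_k\in T$ satisfy
\begin{equation}\label{e:rowcol}
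\Big\|\sum_k a_ka_k^*\Big\|\le1,\qquad \Big\|\sum_k b_k^*b_k\Big\|\le1 .
\end{equation}
This is a convex set which contains $0$. For $\delta>0$ put $C_\delta(F)=(4/\delta)\,C(F)$.

\begin{proposition}\label{p:compare}
Let $F$ and $G$ be finite, non-empty subsets of the unit ball of $T$ and let $0<\delta<1$.
\begin{enumerate}
\item There is a positive contraction $e\in T\cap T^*$ such that, for all $x\in F$ and $y\in G$,
\[
\dist(ex,C_\delta(G))<2\delta\quad\text{and}\quad\dist(y-ey,C_\delta(F))<2\delta .
\]
\item Let $w$ be in the unit ball of $T$ and let $d$ be the larger of $\dist(w,F)$ and $\dist(w,G)$. There are $z\in C_\delta(F)$ and $z'\in C_\delta(G)$ such that $\|w-z\|<d+2\delta$ and $\|z-z'\|<\delta$.
\end{enumerate}
\end{proposition}

The constants do not depend on $n$ or on $B$. The proof imitates a familiar feature of \cstar algebras, namely that $(x-\delta)_+$ is close to a positive element $x$ and is a multiple of $x$ with controlled coefficients (compare \cite[Section 2]{R92}).

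\begin{proof}
We solve the problem first in the von Neumann algebra $M=B^{**}$, through a series of facts, and then return to $T$ by convexity. The second dual of $T$ is its weak\textsuperscript{*} closure in $M$,
\[
\Tb=\{b\in M\mid e_ibe_j=0\text{ whenever }i>j\}.
\]
Define $\Ct(F)$ in the same way as $C(F)$, but with $a_k,b_k\in\Tb$ and with arbitrary index sets. The sums converge weak\textsuperscript{*} because of \eqref{e:rowcol}.

All pairs $(i,j)$ below satisfy $1\le i\le j\le n$, and $p_{ij}=e_i+\dots+e_j$. A set $S$ of pairs is an \textit{ideal set} if $(i,j)\in S$ implies $(i',j')\in S$ for all $i'\le i$ and $j'\ge j$. We write $L(S)=\sum_{(i,j)\in S}e_iMe_j$.

The first fact is a form of Arveson's distance formula. Its proof follows Power \cite{P80}.

\begin{fact}\label{f:dist}
Let $S$ be an ideal set, $w\in\Tb$ and $r>0$. If $\|p_{ij}wp_{ij}\|\le r$ for all $(i,j)\notin S$, then there is $z\in L(S)$ with $\|w-z\|\le r$.
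\end{fact}

\begin{proof}
We use Parrott's theorem \cite{Par}: if the first column and the second row of
$\left[\begin{smallmatrix}\alpha&?\\ \gamma&\beta\end{smallmatrix}\right]$
have norm at most $r$, then the missing entry can be chosen so that the matrix has norm at most $r$. If the given entries lie in $M$, the missing entry can be chosen in $M$. Indeed, when $r=1$ we have $\alpha=k(1-\gamma^*\gamma)^{1/2}$ and $\beta=(1-\gamma\gamma^*)^{1/2}l$ with contractions $k,l$ in the appropriate corners of $M$, and $-k\gamma^*l$ is a solution.

We alter the entries $e_iwe_j$ with $(i,j)\in S$, in order of increasing $j-i$, so as to make the compression to $p_{ij}$ have norm at most $r$. Since $S$ is an ideal set, this never affects a compression to $p_{kl}$ with $(k,l)\notin S$. Nor does it affect a compression which has already been treated. If $i=j$, replace the entry by $0$. If $i<j$, split the rows as $e_i+p_{i+1,j}$ and the columns as $p_{i,j-1}+e_j$. By triangularity, the first column is the compression to $p_{i,j-1}$ and the second row is the compression to $p_{i+1,j}$. Both already have norm at most $r$, so Parrott's theorem applies. Since $p_{1n}=1$, the final element has norm at most $r$. It differs from $w$ by an element of $L(S)$.
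\end{proof}

For $x\in F\cup G$, let $f_{ij}(x)$ be the spectral projection of $|p_{ij}xp_{ij}|$ for the interval $(\delta,\infty)$. Let
\[
S_F=\{(i,j)\mid \|p_{ij}xp_{ij}\|>\delta\text{ for some }x\in F\},
\]
and define $S_G$ similarly. These are ideal sets.

\begin{fact}\label{f:factor}
Assume that each $f_{ij}(x)$, $x\in F$, has central support $0$ or $1$. If $z\in L(S_F)$ and $\|z\|\le1$, then $\delta z\in\Ct(F)$.
\end{fact}

\begin{proof}
Fix $i$ with $e_iz\ne0$ and let $j$ be least with $(i,j)\in S_F$. Then $e_iz=e_izp_{jn}$. Choose $x_i\in F$ such that $f=f_{ij}(x_i)$ is non-zero. Put $h=p_{ij}x_ip_{ij}$ and $g=\psi(h^*h)h^*$, where $\psi(t)=1/t$ for $t>\delta^2$ and $\psi(t)=0$ otherwise. Then $\|g\|\le1/\delta$, $g=gp_{ij}$ and $f=p_{ij}f$, so
\[
gx_if=ghf=f.
\]
Since $f$ has central support $1$, comparison of projections gives partial isometries $v_\alpha\in M$ with $v_\alpha v_\alpha^*\le f$ and $\sum_\alpha v_\alpha^*v_\alpha=1$. Set
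\[
a_{i\alpha}=\delta\,e_iv_\alpha^*g\in e_iMp_{ij},\qquad
b_{i\alpha}=v_\alpha e_iz\in p_{ij}Mp_{jn}.
\]
Both $e_iMp_{ij}$ and $p_{ij}Mp_{jn}$ are contained in $\Tb$. Moreover
\[
\sum_\alpha a_{i\alpha}x_ib_{i\alpha}=\delta\,e_iz,\qquad
\sum_\alpha a_{i\alpha}a_{i\alpha}^*\le e_i,\qquad
\sum_\alpha b_{i\alpha}^*b_{i\alpha}=z^*e_iz .
\]
Now sum over $i$.
\end{proof}

\begin{fact}\label{f:bidual}
There is a projection $e\in\sum_i e_iMe_i$ such that $ex$ is within $\delta$ of $(4/\delta)\Ct(G)$ for all $x\in F$, and $y-ey$ is within $\delta$ of $(4/\delta)\Ct(F)$ for all $y\in G$. With $w$ and $d$ as in part \textup{2)}, there is $z$ in $(4/\delta)\Ct(F)\cap(4/\delta)\Ct(G)$ with $\|w-z\|\le d+\delta$.
\end{fact}

\begin{proof}
The central supports of the projections $f_{ij}(x)$, $x\in F\cup G$, generate a finite Boolean algebra, whose atoms split $M$ into a finite direct sum. Facts~\ref{f:dist} and \ref{f:factor} are valid in any von Neumann algebra, and solutions in the summands add up to a solution in $M$. So we may assume that all these central supports are $0$ or $1$.

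For each $i$, the sets $\{j\mid(i,j)\in S_F\}$ and $\{j\mid(i,j)\in S_G\}$ are final segments of $\{i,\dots,n\}$, so one contains the other. Let $e$ be the sum of those $e_i$ for which the first is contained in the second. Then
\[
eL(S_F)\subseteq L(S_G)\quad\text{and}\quad(1-e)L(S_G)\subseteq L(S_F).
\]
If $x\in F$, Fact~\ref{f:dist} gives $x_0\in L(S_F)$ with $\|x-x_0\|\le\delta$. Then $ex_0$ lies in $L(S_G)$ and has norm at most $2$, so $ex_0\in(4/\delta)\Ct(G)$ by Fact~\ref{f:factor}. The argument for $y\in G$ is the same.

If $(i,j)\notin S_F\cap S_G$, then $\|p_{ij}wp_{ij}\|\le d+\delta$. Fact~\ref{f:dist} gives $z\in L(S_F\cap S_G)$ with $\|w-z\|\le d+\delta$. Since $d\le2$ we have $\|z\|\le4$, and Fact~\ref{f:factor} applies to $z/4$ for both $F$ and $G$.
\end{proof}

\begin{fact}\label{f:closure}
$\Ct(F)$ is contained in the weak\textsuperscript{*} closure of $C(F)$.
\end{fact}

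\begin{proof}
It suffices to treat sums with finitely many terms, say $m$. Since $M_m(B)^{**}=M_m(M)$, the space of rows of length $m$ over $\Tb$ is isometrically the second dual of the space of rows over $T$. The same is true for columns. By Goldstine's theorem, contractive rows and columns over $\Tb$ are weak\textsuperscript{*} limits of contractive rows and columns over $T$. Multiplication is separately weak\textsuperscript{*} continuous, so we may pass to the limit first in the row and then in the column.
\end{proof}

We now return to $T$. By the Hahn--Banach theorem, a convex subset $Z$ of a Banach space $Y$ meets the open unit ball whenever its weak\textsuperscript{*} closure in $Y^{**}$ contains a point of norm less than $1$. We take for $Y$ a finite $\ell^\infty$ direct sum of copies of $T$. For part 1), let $Z$ consist of the tuples
\[
\frac1{2\delta}\Big((ex-u_x)_{x\in F},\ (y-ey-v_y)_{y\in G}\Big),
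\]
where $e$ is a positive contraction in $T\cap T^*$, $u_x\in C_\delta(G)$ and $v_y\in C_\delta(F)$. For part 2), let $Z$ consist of the pairs
\[
\Big(\frac{w-z}{d+2\delta},\ \frac{z-z'}{\delta}\Big),\qquad z\in C_\delta(F),\ z'\in C_\delta(G).
\]
Both sets are convex. By Kaplansky's density theorem, the positive contractions of $T\cap T^*=\sum e_iBe_i$ are weak\textsuperscript{*} dense in those of $\sum e_iMe_i$. So Facts~\ref{f:bidual} and \ref{f:closure} supply, in each case, a point of norm less than $1$ in the weak\textsuperscript{*} closure of $Z$. This proves Proposition~\ref{p:compare}.
\end{proof}

\section{Locally Block Triangular Algebras}\label{s:local}

Throughout this section, $A$ is a locally block triangular algebra, realized inside some \cstar algebra.

\begin{theorem}\label{t:main}
Let $\pi$ be a representation of a locally block triangular algebra $A$ on a Banach space $X$. If $\II$ and $\KK$ are ideals with $\II\cap\KK\subseteq\ker\pi$, then
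\[
[\pi(\II)X]\cap[\pi(\KK)X]=(0).
\]
Consequently, $\ker\pi$ is meet irreducible if $\pi$ is a nest representation or, more generally, if any two non-zero elements of $\lat\pi(A)$ have non-zero intersection.
\end{theorem}

\begin{proof}
The following three facts hold for arbitrary ideals $\II$ and $\KK$ of $A$.

\begin{fact}\label{f:transfer}
Let $T$ be block triangular, let $\phi\colon T\to A$ be a completely contractive homomorphism, and let $F\subseteq T$ be finite and non-empty. If $\dist(\phi(x),\II)<\delta^2$ for all $x\in F$, then $\dist(\phi(u),\II)\le4\delta$ for all $u\in C_\delta(F)$.
\end{fact}

\begin{proof}
Write $u=(4/\delta)\sum a_kx_kb_k$ as in the definition, and choose $y_k\in\II$ with $\|\phi(x_k)-y_k\|<\delta^2$. The row $(\phi(a_k))$ and the column $(\phi(b_k))$ are contractions. Hence
\[
\Big\|\sum_k\phi(a_k)\big(\phi(x_k)-y_k\big)\phi(b_k)\Big\|\le\max_k\|\phi(x_k)-y_k\|<\delta^2,
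\]
while $\sum\phi(a_k)y_k\phi(b_k)\in\II$.
\end{proof}

\begin{fact}\label{f:compare}
Let $F\subseteq\II$ and $G\subseteq\KK$ be finite and let $\varepsilon>0$. There is a positive contraction $e\in A$ such that $\dist(ex,\KK)<\varepsilon$ for all $x\in F$ and $\dist(y-ey,\II)<\varepsilon$ for all $y\in G$.
\end{fact}

\begin{proof}
We may assume that $F$ and $G$ are non-empty subsets of the unit ball. Fix $0<\delta<1$ with $7\delta<\varepsilon$. Choose $\phi\colon T\to A$ and, for each $x\in F\cup G$, a contraction $x'\in T$ with $\|\phi(x')-x\|<\delta^2$. Apply part 1) of Proposition~\ref{p:compare} to $F'=\{x'\mid x\in F\}$ and $G'=\{y'\mid y\in G\}$, and call the resulting positive contraction $e'$. A contractive homomorphism between \cstar algebras preserves adjoints, so $e=\phi(e')$ is a positive contraction.

If $x\in F$, then $ex$ is within $\delta^2$ of $\phi(e'x')$, which is within $2\delta$ of $\phi(C_\delta(G'))$. By Fact~\ref{f:transfer},
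\[
\dist(ex,\KK)\le\delta^2+2\delta+4\delta<\varepsilon.
\]
Since $\|1-e\|\le1$, the same estimate holds for $\dist(y-ey,\II)$.
\end{proof}

\begin{fact}\label{f:meet}
If $x\in\II$, then $\dist(x,\II\cap\KK)=\dist(x,\KK)$.
\end{fact}

\begin{proof}
Let $y\in\KK$ and $\varepsilon>0$. Fact~\ref{f:compare} gives a positive contraction $e$ and elements $y'\in\KK$ and $x'\in\II$ with $\|ex-y'\|<\varepsilon$ and $\|(1-e)y-x'\|<\varepsilon$. Put
\[
x_1=ex+x'\in\II,\qquad y_1=y'+(1-e)y\in\KK .
\]
Then $\|x_1-y_1\|<2\varepsilon$. Also $x_1-x=\big(x'-(1-e)y\big)+(1-e)(y-x)$, so $\|x_1-x\|<\|x-y\|+\varepsilon$.

Repeat this step with $(x_k,y_k,2^{-k}\varepsilon)$ in place of $(x,y,\varepsilon)$, for $k=1,2,\dots$. We obtain $x_k\in\II$ and $y_k\in\KK$ with
\[
\|x_k-y_k\|<4\cdot2^{-k}\varepsilon,\qquad\|x_{k+1}-x_k\|<5\cdot2^{-k}\varepsilon .
\]
The two sequences have a common limit. It lies in $\II\cap\KK$ and its distance from $x$ is at most $\|x-y\|+6\varepsilon$. Thus $\dist(x,\II\cap\KK)\le\dist(x,\KK)$, and the reverse inequality is clear.
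\end{proof}

Now assume that $\II\cap\KK\subseteq\ker\pi$. Consider finite sums
\[
\xi=\sum_k\pi(x_k)\xi_k,\qquad\eta=\sum_k\pi(y_k)\eta_k,
\]
with $x_k\in\II$, $y_k\in\KK$ and $\xi_k,\eta_k\in X$. By Fact~\ref{f:compare} there are contractions $e_m\in A$ such that $\dist(e_mx_k,\KK)\to0$ and $\dist(y_k-e_my_k,\II)\to0$ for each $k$. Since $e_mx_k\in\II$ and $y_k-e_my_k\in\KK$, Fact~\ref{f:meet} shows that the distances from these elements to $\ker\pi$ tend to $0$. Hence $\pi(e_m)(\xi+\eta)\to\eta$, and so
\[
\|\eta\|\le\|\pi\|\,\|\xi+\eta\|.
\]
By continuity, this holds for all $\xi\in[\pi(\II)X]$ and $\eta\in[\pi(\KK)X]$. If $\eta$ lies in both subspaces, the choice $\xi=-\eta$ gives $\eta=0$.

Finally, suppose that any two non-zero invariant subspaces intersect and that $\ker\pi=\II\cap\KK$. One of $[\pi(\II)X]$ and $[\pi(\KK)X]$ must be zero, so $\ker\pi=\II$ or $\ker\pi=\KK$.
\end{proof}

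\begin{remark}
Ideals need not be inductive in this setting. Let $\theta$ be the automorphism of $T_2$ which halves the corner entry. Embed the direct sum $A_n$ of $n+1$ copies of $T_2$ isometrically in $A_{n+1}$ by
\[
(a_1,\dots,a_n,b)\longmapsto(a_1,\dots,a_n,\theta^n(b),b).
\]
The elements $(0,\dots,0,e_{12})\in A_n$ converge in the limit algebra to an element $v$ of norm one, which spans an ideal. The coordinate maps $a_1,a_2,\dots$ all annihilate $v$, yet together they are injective on each $A_n$. So $\mathbb{C}v\cap A_n=(0)$ for all $n$.
\end{remark}

Part 2) of Proposition~\ref{p:compare} extends Fact~\ref{f:meet} to all elements of $A$. For strongly maximal TAF algebras, compare the distance formula in \cite[Theorem 6.2]{DHHLS}.

\begin{theorem}\label{t:max}
If $\II$ and $\KK$ are ideals of $A$ and $w\in A$, then
\[
\dist(w,\II\cap\KK)=\max\{\dist(w,\II),\dist(w,\KK)\}.
\]
\end{theorem}

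\begin{proof}
Only ``$\le$'' needs proof. Assume that $\|w\|<1/4$, and let $d<1/4$ be larger than the right side. Choose $x\in\II$ and $y\in\KK$ within $d$ of $w$, and let $0<\delta<1$. Apply the definition of a locally block triangular algebra to $4w$, $(w-x)/d$ and $(w-y)/d$. We obtain $\phi\colon T\to A$ and $w',r,s\in T$, with $\|w'\|\le1/4$ and $\|r\|,\|s\|\le d$, whose images are within $\delta^2/3$ of $w$, $w-x$ and $w-y$ respectively.

Let $F=\{w'-r\}$ and $G=\{w'-s\}$. Proposition~\ref{p:compare} gives $z\in C_\delta(F)$ and $z'\in C_\delta(G)$ with $\|w'-z\|<d+2\delta$ and $\|z-z'\|<\delta$. By Fact~\ref{f:transfer}, $\dist(\phi(z),\II)\le4\delta$ and $\dist(\phi(z),\KK)\le5\delta$. Take $x_1\in\II$ within $5\delta$ of $\phi(z)$. Then $\dist(x_1,\II\cap\KK)\le10\delta$ by Fact~\ref{f:meet}, and $\|w-x_1\|\le d+8\delta$. Letting $\delta\to0$ gives $\dist(w,\II\cap\KK)\le d$.
\end{proof}

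\begin{corollary}\label{c:lattice}
Let $A$ be locally block triangular.
\begin{enumerate}
\item The sum of two ideals is closed, and the lattice of ideals is distributive.
\item Every ideal is an intersection of meet irreducible ideals.
\item The hull-kernel operation defines a topology on the proper meet irreducible ideals, and its closed sets correspond bijectively to the ideals of $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Fact~\ref{f:meet}, the map $\II/(\II\cap\KK)\to A/\KK$ is isometric. Its range is therefore closed, and so is $\II+\KK$. Suppose that $x=y_1+y_2\in\II$, with $y_l$ in the ideal $\KK_l$. Given $\varepsilon>0$, Fact~\ref{f:compare} applied to $y_1$ and $y_2$ yields $e$ with $\dist(ex,\KK_2)<\varepsilon$ and $\dist(x-ex,\KK_1)<\varepsilon$. By Fact~\ref{f:meet}, $x$ is within $2\varepsilon$ of $(\II\cap\KK_1)+(\II\cap\KK_2)$. This proves 1).

Let $\JJ$ be an ideal, let $w\notin\JJ$, and put $c=\dist(w,\JJ)$. By Zorn's lemma there is an ideal $\PP\supseteq\JJ$ which is maximal subject to $\dist(w,\PP)=c$. Theorem~\ref{t:max} shows that $\PP$ is meet irreducible. This proves 2).

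If a meet irreducible ideal $\PP$ contains $\II\cap\KK$, then $\PP=(\PP+\II)\cap(\PP+\KK)$ by 1), so $\PP$ contains $\II$ or $\KK$. Hence the hulls of ideals are the closed sets of a topology. By 2), distinct ideals have distinct hulls.
\end{proof}

Theorem~\ref{t:main} also controls the kernels of representations which are further from being nest representations.

\begin{corollary}\label{c:width}
Let $\pi$ be a representation of $A$ and let $m\ge1$. Suppose that $\lat\pi(A)$ does not contain $m+1$ non-zero subspaces with pairwise zero intersections. Then $\ker\pi$ is an intersection of at most $m$ meet irreducible ideals.
\end{corollary}

\begin{proof}
Passing to $A/\ker\pi$, we may assume that $\pi$ is injective and $A\ne(0)$. Let $\II_1,\dots,\II_r$ be non-zero ideals with pairwise zero intersections. Theorem~\ref{t:main} gives $r\le m$, so we may take $r$ as large as possible.

By Fact~\ref{f:meet}, an ideal $\PP$ satisfies $\PP\cap\II_k=(0)$ if, and only if, $\dist(x,\PP)=\|x\|$ for all $x\in\II_k$. This condition passes to closures of increasing unions, so there is a maximal such ideal $\PP_k$. If $\KK_1$ and $\KK_2$ properly contain $\PP_k$, then $\KK_1\cap\II_k$ and $\KK_2\cap\II_k$ are non-zero. By the maximality of $r$ their intersection is non-zero, so $\KK_1\cap\KK_2\ne\PP_k$. Thus $\PP_k$ is meet irreducible. The ideal $\bigcap_k\PP_k$ has zero intersection with every $\II_k$, so it is zero, again by the maximality of $r$.
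\end{proof}

The diagonal matrices acting on $\mathbb{C}^m$ show that the bound $m$ is attained.

\section{Meet Irreducible Ideals Which Are Not Kernels}\label{s:converse}

In a strongly maximal TAF algebra every meet irreducible ideal is \np\ \cite[Theorem 2.4]{DHHLS}. We show that this fails once regularity is dropped, even if the embeddings remain star extendible.

\begin{theorem}\label{t:converse}
There is a direct limit of finite direct sums of upper triangular matrix algebras, with unital star extendible embeddings, which has a proper meet irreducible ideal that is not \np.
\end{theorem}

\begin{proof}
We first construct a limit $A$, with completely isometric embeddings, in which the zero ideal has the required property. We then realize $A$ as a quotient of a star extendible limit.

Write $|w|$ for the number of ones in a finite or infinite word $w$ in the letters $0$ and $1$. Consider the words $sw$ with $s\in\{0,1\}$ and $w\in\{0,1\}^n$, ordered lexicographically. Let $A_n$ be the span of the matrix units $e_{sw,tw'}$ for which $sw\le tw'$ and $|w|=|w'|$. Then $A_n=\bigoplus_{j=0}^nA_{n,j}$, where the summand $A_{n,j}$ corresponds to $|w|=j$ and is a full upper triangular matrix algebra. In particular, $A_0=T_2$.

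Let $\theta$ be the automorphism of $A_n$ which multiplies $e_{sw,tw'}$ by $2^{s-t}$. If $u$ is the diagonal unitary with entry $(-1)^s$ at $sw$, then
\[
\theta(a)=\tfrac34a+\tfrac14uau,\qquad\theta^{-1}(a)=\tfrac32a-\tfrac12uau .
\]
So $\theta$ is completely contractive and $\|\theta^{-1}\|\le2$. Define $\phi_n\colon A_n\to A_{n+1}$ by
\[
\phi_n(e_{sw,tw'})=e_{sw0,tw'0}+2^{s-t}e_{sw1,tw'1}.
\]
The map $\phi_n$ is unitarily equivalent to $a\mapsto a\oplus\theta(a)$, so it is a unital, completely isometric homomorphism. Let $A=\varinjlim(A_n,\phi_n)$.

\begin{fact}\label{f:zeromi}
The zero ideal of $A$ is meet irreducible.
\end{fact}

\begin{proof}
For $k\ge0$, let $\HH_k$ have an orthonormal basis $\{\xi_{sy}\}$, where $s\in\{0,1\}$ and $y$ runs through the infinite words with $|y|=k$. Set
\[
\pi_k(e_{sw,tw'})\,\xi_{tw'y}=2^{(s-t)|y|}\,\xi_{swy},
\]
and let $\pi_k(e_{sw,tw'})$ annihilate the basis vectors whose index does not begin with $tw'$. These formulas are compatible with the maps $\phi_n$. If $a=\bigoplus a_j\in A_n$, then $\pi_k(a)$ is a direct sum of copies of the operators $\theta^{k-j}(a_j)$ with $j\le\min\{k,n\}$, each of which occurs. Hence $\pi_k$ extends to a contractive representation of $A$, and
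\[
\|\pi_k(a)\|\le2\|\pi_{k+1}(a)\|,\qquad\sup_k\|\pi_k(a)\|=\|a\|
\]
for $a\in A_n$. By continuity these relations hold on all of $A$. So the ideals $\ker\pi_k$ decrease and have zero intersection.

The projection onto a basis vector of $\HH_k$ is a strong limit of images of diagonal matrix units. So each invariant subspace is spanned by basis vectors. Any two indices have the form $sw00\dots$ and $tw'00\dots$, with $w,w'$ of the same length and $|w|=|w'|=k$. Hence a matrix unit carries the basis vector with the larger index to the one with the smaller index. Each invariant subspace therefore corresponds to an initial segment of the index set, and $\pi_k$ is a nest representation.

If $\II\cap\KK=(0)$, Theorem~\ref{t:main} shows that each $\ker\pi_k$ contains $\II$ or $\KK$. One of the two lies in $\ker\pi_k$ for infinitely many $k$, and so is zero.
\end{proof}

\begin{fact}\label{f:nofaithful}
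No nest representation of $A$ on a Hilbert space is injective.
\end{fact}

\begin{proof}
Suppose that $\pi$ is such a representation, and fix $k$. For $n\ge k$, let $p_n$ be the identity of $\bigoplus_{j\ge k}A_{n,j}$. Then $p_n$ is central in $A_n$, and $p_np_m=p_m$ in $A$ when $n\ge m$. Let $P$ be a cluster point of the bounded sequence $\pi(p_n)$ in the weak operator topology. It commutes with $\pi(A)$ and satisfies $P\pi(p_m)=\pi(p_m)\ne0$ for all $m$. Hence $P$ is a non-zero idempotent. Its range and kernel are invariant subspaces with zero intersection, so $P=1$.

Let $v=e_{0,1}\in A_0$. Its image in $A_n$ is $\sum_w2^{-|w|}e_{0w,1w}$, so $\|vp_n\|=2^{-k}$. Since $\pi(v)=\pi(v)P$ is a weak cluster point of $\pi(vp_n)$, we get $\|\pi(v)\|\le2^{-k}\|\pi\|$. This holds for all $k$, so $\pi(v)=0$, a contradiction.
\end{proof}

\begin{fact}\label{f:dilate}
$A$ is isometrically isomorphic to a quotient of a direct limit $A'$ of finite direct sums of upper triangular matrix algebras with unital star extendible embeddings.
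\end{fact}

\begin{proof}
We construct, by induction, finite direct sums $A_n'$ of upper triangular matrix algebras, with enveloping \cstar algebras $B_n$, together with:
\begin{enumerate}
\item unital, completely contractive homomorphisms $q_n\colon A_n'\to A_n$ which map unit ball onto unit ball;
\item unital, injective \sstar homomorphisms $\psi_n\colon B_n\to B_{n+1}$ such that $\psi_n(A_n')\subseteq A_{n+1}'$ and $q_{n+1}\psi_n=\phi_nq_n$ on $A_n'$.
\end{enumerate}
Start with $A_0'=A_0$ and the identity map.

Suppose that $A_n'$ and $q_n$ are given. Let $T_d$ be a summand of $A_{n+1}$ and let $\sigma\colon A_n'\to T_d$ be the corresponding component of $\phi_nq_n$. By the theorems of Arveson and Stinespring (see \cite{Pau}), $\sigma$ is the compression to $\mathbb{C}^d$ of a unital \sstar representation $\tau$ of $B_n$ on a finite dimensional space $\HH\supseteq\mathbb{C}^d$. Since $\sigma$ is multiplicative, Sarason's lemma gives $\mathbb{C}^d=N_2\ominus N_1$, where $N_1\subseteq N_2$ are invariant under $\tau(A_n')$. As $\sigma$ takes upper triangular values, all the subspaces $N_1\oplus\mathbb{C}^l$, $0\le l\le d$, are invariant. Every simple $A_n'$-module is one dimensional, so this chain extends to a complete flag of invariant subspaces of $\HH$. The operators which leave the flag invariant form a copy of $T_{\dim\HH}$ containing $\tau(A_n')$. Compression to $\mathbb{C}^d$ is a homomorphism of this algebra onto $T_d$ which maps unit ball onto unit ball.

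Let $A_{n+1}'$ be the direct sum of these algebras, one for each summand of $A_{n+1}$, and of an extra copy of $A_n'$. Let $\psi_n$ be the direct sum of the representations $\tau$ and the identity map. Let $q_{n+1}$ act by the compressions and vanish on the extra copy. This completes the induction.

The $q_n$ induce a contractive homomorphism $q$ from $A'=\varinjlim(A_n',\psi_n)$ to $A$. It maps the unit ball onto a dense subset of the unit ball, so it is a quotient map.
\end{proof}

By Facts~\ref{f:zeromi} and \ref{f:nofaithful}, the ideal $\ker q$ of $A'$ is meet irreducible and is not \np.
\end{proof}

\begin{remark}
It follows that $A'$ is not isomorphic, even as a Banach algebra, to a quotient of a strongly maximal TAF algebra. So Theorem~\ref{t:main} cannot be reduced to the regular case by a change of presentation. We have not determined which meet irreducible ideals of a non-regular limit are \np, nor whether every ideal is an intersection of \np\ ideals.
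\end{remark}

\section{Non-Canonical Diagonals}\label{s:dirichlet}

A strongly maximal TAF algebra can also be described without a presentation. It is a closed subalgebra $A$ of an AF algebra such that $A+A^*$ is dense and $A\cap A^*$ is a canonical masa. In view of Theorem~\ref{t:main}, one might hope that the density of $A+A^*$ alone makes kernels of nest representations meet irreducible. In fact, not even the word ``canonical'' can be deleted from this description.

\begin{theorem}\label{t:dirichlet}
There are a unital AF \cstar algebra $B$ and a closed subalgebra $A$ with the following properties:
\begin{enumerate}
\item $A+A^*$ is dense in $B$, and $A\cap A^*$ is a masa in $B$;
\item $A$ has an injective, completely contractive nest representation on a Hilbert space;
\item the zero ideal of $A$ is not meet irreducible.
\end{enumerate}
\end{theorem}

\begin{proof}
Let the UHF algebra $U=\bigotimes M_2$ act irreducibly on the infinite tensor product $\HH_U$ of copies of $\mathbb{C}^2$, taken along the first basis vector. The self-adjoint unitary $u_0=\bigotimes\operatorname{diag}(1,-1)$ satisfies $u_0Uu_0=U$. It is not in $U$, since it anticommutes with the matrix $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ in each tensor factor, whereas elements of $U$ commute asymptotically with these matrices.

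Let $\mu$ be a non-atomic probability measure whose support is a Cantor set in $[1,2]$. Let $h_0$ be multiplication by the variable on $L^2(\mu)$, and let $\mathbb{K}$ be the compact operators on this space. On $\HH=L^2(\mu)\otimes\HH_U$ put
\[
R=\mathbb{K}\otimes U,\qquad h=h_0\otimes1,\qquad u=1\otimes u_0,\qquad g=hu,
\]
and let $D_0=C^*(h)$. The \cstar algebra $R$ is simple, AF and irreducible. The operators $g$ and $h$ are self-adjoint and invertible, they commute with $D_0$, and $g^2=h^2$. Also $hR=Rh=R$ and $uRu=R$.

\begin{fact}\label{f:R}
$R\cap uR=(0)$. No non-zero element of $R$ commutes with $h^2$. The set $\{h^2r-rh^2\mid r\in R\}$ is dense in $R$.
\end{fact}

\begin{proof}
The space $R\cap uR$ is an ideal of $R$. If it were non-zero we would have $R\subseteq uR$, hence $uR\subseteq R$. Then $p\otimes u_0\in R$ for a rank one projection $p$, which forces $u_0\in U$.

The operator $h_0^2$ has no eigenvectors, so it commutes with no non-zero compact operator. The second assertion follows on applying slice maps $R\to\mathbb{K}$. A trace class operator which annihilates all $h_0^2k-kh_0^2$, $k\in\mathbb{K}$, commutes with $h_0^2$ and so is zero. These commutators are therefore dense in $\mathbb{K}$, and the third assertion follows.
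\end{proof}

Let $D$ consist of the operators $\operatorname{diag}(d_1,d_2)\oplus\operatorname{diag}(d_1,d_2)$ with $d_1,d_2\in D_0$, and let
\[
B=\big(M_2(R)\oplus M_2(R)\big)+D .
\]
This is an extension of an AF algebra by an AF algebra, so it is AF \cite[Theorem III.6.3]{Dav}. By the second assertion of Fact~\ref{f:R}, $D$ is a masa in $B$. Let $A$ be the set of operators
\[
[a,b_1,b_2,c]=\begin{bmatrix}a&b_1\\0&c\end{bmatrix}\oplus
\begin{bmatrix}gag^{-1}&b_2\\0&hch^{-1}\end{bmatrix},
\]
with $a,c\in R+D_0$ and $b_1,b_2\in R$. It is a closed subalgebra of $B$ which contains $D$.

If $[a,b_1,b_2,c]\in A^*$, then $b_1=b_2=0$, $gag^{-1}=g^{-1}ag$ and $hch^{-1}=h^{-1}ch$. So $a$ and $c$ commute with $h^2$, and lie in $D_0$ by Fact~\ref{f:R}. Thus $A\cap A^*=D$.

The space $A+A^*$ contains $D$ and all off-diagonal elements of $M_2(R)\oplus M_2(R)$. In the $(1,1)$ position it contains $r\oplus grg^{-1}$ and $r\oplus g^{-1}rg$ for each $r\in R$, and hence their difference
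\[
0\oplus g^{-1}(h^2r-rh^2)g^{-1}.
\]
Since $g^{-1}Rg^{-1}=R$, Fact~\ref{f:R} shows that the closure contains $0\oplus R$, and so $R\oplus R$, in this position. The $(2,2)$ position is handled in the same way, with $h$ in place of $g$. This proves 1).

Define $\pi\colon A\to\BB(\HH\oplus\HH)$ by
\[
\pi([a,b_1,b_2,c])=\begin{bmatrix}a&b_1+g^{-1}b_2h\\0&c\end{bmatrix}.
\]
This map is multiplicative because
\[
g^{-1}\big(gag^{-1}b_2'+b_2hc'h^{-1}\big)h=a\,(g^{-1}b_2'h)+(g^{-1}b_2h)\,c' .
\]
It is injective because $g^{-1}b_2h\in uR$ and $R\cap uR=(0)$. Its range contains the two coordinate projections and all upper triangular matrices over the irreducible algebra $R$. So its invariant subspaces are $(0)$, $\HH\oplus(0)$ and $\HH\oplus\HH$. Finally, $\pi$ is unital and completely bounded, so by Paulsen's theorem \cite[Theorem 9.1]{Pau} it is similar to a completely contractive representation. This proves 2).

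The sets $\{[0,b,0,0]\mid b\in R\}$ and $\{[0,0,b,0]\mid b\in R\}$ are non-zero ideals of $A$ with zero intersection. This proves 3).
\end{proof}

\end{document}
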